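\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title[Fractional Clique Decompositions of Dense Partite Graphs]
{A Short Proof for Fractional Clique Decompositions of Dense Partite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Montgomery's theorem that a balanced $K_r$-divisible
$r$-partite graph has a fractional $K_r$-decomposition if each vertex is
adjacent to all but at most a proportion $1/(10^6r^3)$ of each other class. The
proof consists of an explicit random clique, a union bound and a telescoping
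sum, and it allows the proportion $1/(2r^3)$. Refining the union bound allows
the proportion $1/(33r^2)$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$F$-decomposition} of a graph $G$ is a partition of its edges into
copies of $F$. For complete graphs $G$, the existence question was answered by
Kirkman~\cite{Kirkman} when $F$ is a triangle, and by Wilson~\cite{Wilson} for
any fixed $F$ and large $G$. For graphs which are merely dense, work of Haxell
and R\"odl~\cite{HaRo} and of Barber, K\"uhn, Lo and Osthus~\cite{BKLO} has
directed attention to a linear relaxation. A \emph{fractional
$F$-decomposition} of $G$ assigns weights in $[0,1]$ to the copies of $F$ in
$G$ so that the copies through any one edge have total weight~$1$.
Montgomery~\cite{Mont19} showed that minimum degree $(1-1/(100r))n$ forces a
fractional $K_r$-decomposition of an $n$-vertex graph, and for triangles
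Delcourt and Postle~\cite{DP} recently reached the optimal bound $3n/4$.

This paper concerns the partite problem. Let $G$ be an $r$-partite graph with
classes $V_1,\ldots,V_r$, and write $d(v,V_j)$ for the number of neighbours of
$v$ in $V_j$. Let $\hat\delta(G)$ be the least value of $d(v,V_j)$ over all $j$
and all $v\notin V_j$. Call $G$ \emph{balanced} if its classes have equal size,
and \emph{$K_r$-divisible} if $d(v,V_i)=d(v,V_j)$ whenever
$v\notin V_i\cup V_j$. As a copy of $K_r$ meets each class once, divisibility
is necessary for a fractional $K_r$-decomposition. Montgomery~\cite{Mont17}
proved that it is also sufficient when all the classes have size $n$ and
$\hat\delta(G)\geq(1-1/(10^6r^3))n$. We give a short, self-contained proof of
this theorem, with a better constant.

\begin{theorem}\label{main}
Let $r\geq 3$ and $n\in\N$. Every $K_r$-divisible $r$-partite graph $G$ with
$n$ vertices in each class and $\hat\delta(G)\geq(1-1/(2r^3))n$ has a
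fractional $K_r$-decomposition.
\end{theorem}

In~\cite[Section 6]{Mont17}, Montgomery suggested that $r^3$ could be lowered
to $r^2$, and outlined a possible route with substantial details left open. We
obtain this by refining one estimate in the proof of Theorem~\ref{main}.

\begin{theorem}\label{better}
Theorem~\ref{main} remains true with $1/(33r^2)$ in place of $1/(2r^3)$.
\end{theorem}

Barber, K\"uhn, Lo, Osthus and Taylor~\cite{BKLOT} showed that if the condition
$\hat\delta(G)\geq cn$ forces a fractional $K_r$-decomposition in all large
balanced $K_r$-divisible $r$-partite graphs on $rn$ vertices, then, for fixed
$\eps>0$ and large $n$, the condition $\hat\delta(G)\geq(c+\eps)n$ forces a
$K_r$-decomposition. Both of our bounds therefore carry over asymptotically to
$K_r$-decompositions, and so to the problem of completing mutually orthogonal
partial Latin squares studied in~\cite{BKLOT}.

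Much better constants are known when $r=3$. Bowditch and Dukes~\cite{BD} showed
that $\hat\delta(G)\geq 0.96n$ suffices for large $n$. This was improved to
$0.92n$ by Yu and Feng~\cite{YF}, to $0.8n$ by He and Cheng~\cite{HC}, and to
$0.769n$ by Allsop, Bowtell, Lesgourgues and Petrova~\cite{ABLP}. The spectral
method of~\cite{BD} extends to larger cliques, though with a worse dependence
on $r$ than in~\cite{Mont17}, and Feng, Liu and Yu~\cite{FLY} have applied it
to graphs with more than $r$ classes. For large $r$ we know of no earlier
improvement on Montgomery's bound, nor of another proof of it.

The proof in~\cite{Mont17} follows Dross~\cite{Dross} and Barber, K\"uhn, Lo,
Montgomery and Osthus~\cite{BKLMO}. It weights the cliques uniformly, and then
uses two kinds of gadget to transport the errors, in several rounds, to a
single clique where they cancel. We use no gadgets and do not count cliques.
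Instead, we allow an error to remain, and add it to the weight we try to cover
in the next round.

Several of our ingredients have precedents. We take from~\cite{Mont17} the
observation that the edge weights arising from any weighting of the cliques
satisfy the divisibility condition, and, like Bowditch and Dukes~\cite{BD}, we
treat $G$ as a perturbation of the complete $r$-partite graph.
Montgomery~\cite{Mont19} and Delcourt, Lesgourgues and Postle~\cite{DLP} obtain
approximate fractional decompositions by random sampling, and make them exact
by using convex combinations to realise all edge weights close to $1$. That
step of theirs takes place inside cliques larger than $K_r$, of which an
$r$-partite graph has none. Mixing distributions to adjust their marginals is
also familiar from work of Alon, Goldreich and Mansour~\cite{AGM} on $k$-wise
independence, and correlating variables along one random matching is a standard
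device for finding large cuts. Finally, our telescoping sum is the usual proof
of R\aa dstr\"om's cancellation law for convex sets~\cite{Rad}. None of these
results is assumed below.

\subsection{Notation}
Throughout, $r\geq3$, the classes $V_1,\ldots,V_r$ each have $n$ vertices,
$\Gamma$ is the complete $r$-partite graph on these classes, and $G$ is a
spanning subgraph of $\Gamma$. We write $[r]=\{1,\ldots,r\}$, and let
$\mathbf 1_G:E(\Gamma)\to\{0,1\}$ be the indicator function of $E(G)$. An
\emph{$r$-clique} is a copy of $K_r$, and $\KK$ is the set of $r$-cliques in
$G$. A \emph{weighting} is a function $\omega:\KK\to[0,\infty)$, and for each
$e\in E(\Gamma)$ we set
\[
\partial\omega(e)=\sum_{K\in\KK:\,e\in E(K)}\omega(K).
\]
Thus $\partial\omega$ vanishes outside $E(G)$, and $\omega$ is a fractional
$K_r$-decomposition exactly when $\partial\omega=\mathbf 1_G$.

\section{Proof Sketch}\label{sec:sketch}

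Suppose that $\hat\delta(G)\geq(1-\delta)n$, and that we are given a target
weight in $[1,1+1/(2r)]$ for each edge of $\Gamma$, subject to the divisibility
condition. In Section~\ref{sec:random} we meet these targets exactly using the
cliques of $\Gamma$. We pair up the classes at random and choose a vertex from
each class, correlating only those vertices whose classes are paired. Two given
classes are paired with probability $1/r$, so we exaggerate the required
correlation by a factor of $r$.

In Section~\ref{sec:carry} we discard the cliques which are not in $G$. By a
union bound, each edge of $G$ loses weight at most $\delta r^2$, which is
$1/(2r)$ when $\delta=1/(2r^3)$. The lost weight again satisfies the
divisibility condition, so adding $1$ to it gives a new set of targets, and we
can repeat. After $m$ rounds each edge of $G$ has received weight between
$m-1/(2r)$ and $m$. Dividing by $m$ and taking a limit proves
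Theorem~\ref{main}. The refinement needed for Theorem~\ref{better} is given in
Section~\ref{sec:improve}.

\section{Random cliques}\label{sec:random}

We first extend the notion of divisibility from graphs to functions.

\begin{definition}
A function $t:E(\Gamma)\to\R$ is \emph{divisible} if, for each vertex $v$, the
sum $\sum_{u\in V_j}t(uv)$ is the same for all classes $V_j$ not containing
$v$. We denote this sum by $t(v)$.
\end{definition}

The divisible functions form a vector space. It contains the constant
functions, and it contains $\mathbf 1_G$ if $G$ is $K_r$-divisible. It also
contains $\partial\omega$ for every weighting $\omega$, as then each of the
sums above is the total weight of the cliques containing $v$.

\begin{lemma}\label{random}
Let $t:E(\Gamma)\to[1,1+1/(2r)]$ be divisible. Then there are a number $T>0$
and a random $r$-clique $X$ in $\Gamma$, with vertices $x_i\in V_i$, $i\in[r]$,
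such that the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{marg} For each $e\in E(\Gamma)$, we have $\PP(e\in E(X))=t(e)/T$.
\item\label{spread} For each $k\in[r]$ and $v\in V_k$, the probability that
$x_k=v$, conditioned on any values of the other $r-1$ vertices, is at most
$2/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $i$ and $j$, both $\sum_{v\in V_i}t(v)$ and $\sum_{v\in V_j}t(v)$
equal the sum of $t$ over the pairs between $V_i$ and $V_j$. These sums
therefore have a common value $T$, and $p(v)=t(v)/T$ is a probability
distribution on each class. For each $uv\in E(\Gamma)$, let
\[
q(uv)=r\,\frac{t(uv)}{T}-(r-1)p(u)p(v).
\]
Summing over all $v$ in any one class not containing $u$ gives
$rp(u)-(r-1)p(u)=p(u)$.

Let $\eps=1/(2r)$. We have $1\leq t(uv)\leq1+\eps$, $n\leq t(v)\leq(1+\eps)n$
and $n^2\leq T\leq(1+\eps)n^2$, so both $t(uv)/t(u)$ and $p(v)$ are within
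$\eps/n$ of $1/n$. Hence $q(uv)/p(u)=r\,t(uv)/t(u)-(r-1)p(v)$ is within
$(2r-1)\eps/n<1/n$ of $1/n$. In particular,
\begin{equation}\label{bounds}
0<p(v)<2/n\qquad\text{and}\qquad 0<q(uv)/p(u)<2/n.
\end{equation}
Thus, on each product $V_i\times V_j$ with $i\neq j$, the function $q$ is a
probability distribution with both marginals equal to $p$.

For each $s\in[r]$, partition $[r]$ into \emph{blocks} of size one or two by
putting distinct $i$ and $j$ together when $i+j\equiv s\pmod r$. Let $\PP_s$ be
the distribution of $X$ obtained by choosing, independently for each block, the
pair $(x_i,x_j)$ according to $q$ if the block is $\{i,j\}$, and the vertex
$x_i$ according to $p$ if the block is $\{i\}$. Let
$\PP=\frac1r\sum_{s\in[r]}\PP_s$.

Two distinct indices form a block for exactly one value of $s$. So, for each
$uv\in E(\Gamma)$,
\[
\PP(uv\in E(X))=\frac1r\,q(uv)+\frac{r-1}{r}\,p(u)p(v)=\frac{t(uv)}{T},
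\]
which is~\ref{marg}. Under $\PP_s$, the conditional probability
in~\ref{spread} is $p(v)$ if $\{k\}$ is a block, and is $q(uv)/p(u)$ if
$\{k,l\}$ is a block and $x_l=u$. By~\eqref{bounds}, \ref{spread} holds for
each $\PP_s$, and hence for their mixture $\PP$.
\end{proof}

\section{Carrying weight forward}\label{sec:carry}

We now restrict the random clique to $G$, and show that little weight is lost.

\begin{lemma}\label{approx}
Suppose that $\hat\delta(G)\geq(1-\delta)n$ with $\delta=1/(2r^3)$, and let
$t:E(\Gamma)\to[1,1+1/(2r)]$ be divisible. Then there is a weighting $\omega$
such that $0\leq t(e)-\partial\omega(e)\leq1/(2r)$ for each $e\in E(G)$.
\end{lemma}

\begin{proof}
Take $T$ and $X$ from Lemma~\ref{random}, and let $\omega(K)=T\cdot\PP(X=K)$
for each $K\in\KK$. Fix an edge $e\in E(G)$, say between $V_i$ and $V_j$, and
let $F$ be the event that $e\in E(X)$. By~\ref{marg},
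\[
t(e)-\partial\omega(e)=T\cdot\PP(F\text{ and }X\notin\KK)
=t(e)\cdot\PP(X\notin\KK\mid F).
\]
Consider any pair of indices $\{k,l\}\neq\{i,j\}$, labelled so that
$k\notin\{i,j\}$. The vertices of $X$ other than $x_k$ determine both $x_l$ and
whether $F$ occurs, and $x_l$ has at most $\delta n$ non-neighbours in $V_k$.
Therefore, by~\ref{spread},
\begin{equation}\label{nonedge}
\PP(x_kx_l\notin E(G)\mid F)\leq2\delta.
\end{equation}
For $\{k,l\}=\{i,j\}$ this probability is $0$. A union bound now gives
\[
0\leq t(e)-\partial\omega(e)\leq\Big(1+\frac1{2r}\Big)\binom r2\cdot2\delta
\leq\delta r^2=\frac1{2r}.\qedhere
\]
\end{proof}

Applying Lemma~\ref{approx} repeatedly, we can prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Z$ be the set of divisible functions $z:E(\Gamma)\to[0,1/(2r)]$ which
vanish outside $E(G)$, and let $z_0=0\in Z$. Given $z_{m-1}\in Z$, apply
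Lemma~\ref{approx} with $t=1+z_{m-1}$ to get a weighting $\omega_m$, and set
\[
z_m=\mathbf 1_G+z_{m-1}-\partial\omega_m.
\]
Each of the three terms on the right is divisible and vanishes outside $E(G)$.
On $E(G)$ we have $z_m=t-\partial\omega_m$, which takes values in $[0,1/(2r)]$.
Thus $z_m\in Z$, and the process continues indefinitely.

Let $\bar\omega_m=(\omega_1+\dots+\omega_m)/m$. Telescoping, we have
\[
\partial\bar\omega_m=\mathbf 1_G-z_m/m.
\]
In particular $\partial\bar\omega_m\leq1$, so $\bar\omega_m\in[0,1]^{\KK}$.
Some subsequence of $(\bar\omega_m)$ therefore converges to a weighting
$\omega$. As $z_m/m\to0$, we have $\partial\omega=\mathbf 1_G$, as required.
\end{proof}

\section{An improvement, and limitations of the method}\label{sec:improve}

Discarding the cliques outside $G$ costs every edge nearly the same proportion
of its weight, and this common loss can be recovered by rescaling. Doing so
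saves a factor of order~$r$.

\begin{proof}[Proof of Theorem~\ref{better}]
The proof of Theorem~\ref{main} uses the degree condition only through
Lemma~\ref{approx}, so it suffices to prove that lemma with $\delta=1/(33r^2)$.
Take $T$ and $\PP_1,\ldots,\PP_r$ from the proof of Lemma~\ref{random}, and fix
$s\in[r]$. Let $e$, $i$, $j$ and $F$ be as in the proof of Lemma~\ref{approx}.
As~\ref{spread} holds for $\PP_s$, so does~\eqref{nonedge}, both with and
without the conditioning on $F$. Let $A$ be the event that $X\in\KK$, and let
$a_s=\PP_s(A)$, so that $a_s\geq1-\delta r^2=32/33$.

Let $I$ be the union of the blocks containing $i$ or $j$, and let
$B\supseteq A$ be the event that the vertices $x_k$, $k\notin I$, are pairwise
adjacent in $G$. Under $\PP_s$, the events $B$ and $F$ are independent. As
$|I|\leq4$, at most $4(r-1)$ pairs of indices meet $I$, and so both
$\PP_s(B\setminus A)$ and $\PP_s(B\setminus A\mid F)$ are at most
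$\eta:=8(r-1)\delta$. Hence both $a_s$ and $\PP_s(A\mid F)$ lie in
$[\PP_s(B)-\eta,\PP_s(B)]$. They differ by at most $\eta$, and thus
\begin{equation}\label{ratio}
1\geq\frac{\PP_s(A\mid F)}{a_s+\eta}\geq1-\frac{2\eta}{a_s+\eta}
\geq1-\frac{33\eta}{16}=1-\frac{r-1}{2r^2}.
\end{equation}

Noting that $a_s$ does not depend on $e$, define the weighting $\omega$ by
\[
\omega(K)=\frac Tr\sum_{s\in[r]}\frac{\PP_s(X=K)}{a_s+\eta},
\qquad\text{so that}\qquad
\partial\omega(e)=\frac Tr\sum_{s\in[r]}\PP_s(F)\,
\frac{\PP_s(A\mid F)}{a_s+\eta}.
\]
By~\ref{marg}, $\frac Tr\sum_s\PP_s(F)=t(e)$. Therefore~\eqref{ratio} gives
\[
0\leq t(e)-\partial\omega(e)\leq\Big(1+\frac1{2r}\Big)\frac{r-1}{2r^2}
\leq\frac1{2r}.\qedhere
\]
\end{proof}

A construction in~\cite{BKLOT} shows that $\delta$ cannot be taken larger than
$1/(r+1)$ for all large $n$, so a gap of order $r$ remains. It cannot be closed
by widening the range of $t$ in Lemma~\ref{random}. Indeed, let $n$ be even,
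and give half of each class the sign $\sigma=1$ and the other half the sign
$\sigma=-1$. Let $t(uv)=1$ if $\sigma(u)=\sigma(v)$, and $t(uv)=1+\eps$
otherwise. Then $t$ is divisible, and any $X$ satisfying~\ref{marg} has
\[
0\leq\mathbb E\Big[\Big(\sum_{i\in[r]}\sigma(x_i)\Big)^2\Big]
=r-r(r-1)\frac{\eps}{2+\eps},
\]
which forces $\eps\leq2/(r-2)$. Reaching $\delta$ of order $1/r$ by this method
would therefore seem to need a more accurate way of passing from $\Gamma$ to
$G$, or a finer measure of the lost weight than its maximum.

\end{document}
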